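\documentclass[preprint,12pt,aps]{revtex4-2}
\usepackage{amsmath}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Cluster Heat Bath below the Transfer-Matrix Cost in Ising Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
With a transfer matrix, the heat-bath update of an $L\times L$ cluster of
Ising spins costs $2^L$ operations per spin. We give an exact algorithm that
needs $O(2^{(1-10^{-6})L})$ operations for the whole cluster, for arbitrary
couplings and fields and at every temperature. For a ladder with $M$ spins per
layer, closed into a ring of any fixed aspect ratio, it lowers the cost $4^M$
to $c^M$ with $c<4$. Both bounds also hold for the partition function, and both
apply to the axial next-nearest-neighbor Ising (ANNNI) model. The gain is
asymptotic, and no simulation is reported.
\end{abstract}
\maketitle

Few collective Monte Carlo updates survive frustration. The cluster heat bath
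(CHB) method of Matsubara, Sato, Koseki and Shirakura~\cite{MSKS} is one that
does. It cuts a cluster into layers, sums over them with a transfer
matrix~\cite{TM}, and draws a new configuration from the Boltzmann
distribution. With $M$ spins per layer it costs about $2^M$ operations per
spin, or $4^M$ if the layers close into a ring. Faster methods are now known
for planar models in zero field~\cite{Planar} and for ferromagnetic
problems~\cite{Ferro,LiuYin}. Approximate contraction of tensor networks gives
good Monte Carlo proposals for spin glasses, but without a worst-case
guarantee~\cite{TNMC}. For arbitrary couplings and fields, the exact methods
known to us have a worst-case cost of at least $2^w$, where $w$ is the
treewidth of the lattice~\cite{Treewidth}. An $L\times L$ square has $w=L$, so
its exponent is still that of the transfer matrix. Very recently, the work
refuting the exponential time hypothesis (ETH) gave an exact algorithm of cost
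$2^{O(N/\sqrt{\log N})}$ for any $N$ spins of bounded
coordination~\cite{ETH,Gaspers}. For $N=L^2$ this is far above $2^L$.

Here we lower the exponent for squares and rings, with no assumption on the
couplings, the fields or the temperature. We insert into the transfer matrices
operators that exchange two groups of spins, and expand each exchange in a
series. In every resulting term, either some cut across the ring has slightly
reduced rank, or some cut along the ring has greatly reduced rank. Either one
makes the term cheap. The expansion of an exchange in singlet projectors, and
the idea of choosing the cut separately for each term, come from the ETH
work~\cite{ETH,Gaspers,Credit}. Interpolation on the typical values of a sum is
borrowed from Alman and Williams~\cite{AW}. What we add is a way to use these
tools on a planar lattice, which has no crossings of its own, through a trace
and Baxter's corner transfer matrices~\cite{Baxter}.

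Let the energy of the cluster be
\begin{equation}
 {\cal H}=-\sum_{\langle u,v\rangle}J_{uv}\sigma_u\sigma_v-\sum_u h_u\sigma_u ,
 \qquad \sigma_u=\pm1,
\end{equation}
where $h_u$ includes the field of the spins held fixed outside. We assume that
the spins can be grouped into \emph{sites} of $b$ spins each, that the sites
form a square grid, and that interactions act only within a site or between
nearest-neighbor sites. The ordinary square lattice has $b=1$. Then
\begin{equation}
 Z=\sum_{\{s\}}\prod_{\langle x,y\rangle}w_{xy}(s_x,s_y),
 \label{Z}
\end{equation}
where $s_x$ is one of the $2^b$ states of site $x$, and single-site factors are
absorbed into the bond weights $w_{xy}$. We use nothing but this product form.
The weights are arbitrary and may vanish, so spins can be frozen or forced to
copy one another. Cost is counted in arithmetic operations~\cite{Bits}.

We prove two results. First, for an open square of $L\times L$ sites, $Z$ can
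be computed exactly, and a configuration can be drawn exactly from the
Boltzmann distribution, in
\begin{equation}
 2^{(1-\delta_0)\,bL+O(bL^{2/3}\log L)}
 \ \text{operations},\qquad \delta_0=\frac1{960000}>10^{-6}.
 \label{square}
\end{equation}
Second, consider a ring of $L\le AW$ layers, with $A\ge1$. Each layer is a row
of $W\ge2$ sites and holds $M=bW$ spins. Choose any $\theta\in(0,1)$ with
\begin{equation}
 A\,\theta\log_2(21/\theta)\le0.49 .
 \label{theta}
\end{equation}
Then the same two tasks take
\begin{equation}
 2^{(2-\theta^2/12)M+O(AbW^{2/3}\log W)}\ \text{operations}.
 \label{ring}
\end{equation}
The implied constants are absolute. Condition (\ref{theta}) forces
$\theta<0.1$, and it is always met by $\theta=1/(22A\log_2 2A)$. The exponent
in (\ref{ring}) is thus below $2M$ by a term linear in $M$ for every fixed $A$.
The saving still dominates the error term for lengths up to $L=W^{1.1}$.

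We treat the ring first, and begin by writing $Z$ as the trace of a short
product. For bounded $W$ the transfer matrix already satisfies (\ref{ring}), so
let $W$ be large. Put
\begin{equation}
 m=16\lceil W^{1/3}\rceil,\quad
 k=\Big\lceil\frac{W+1}{m}\Big\rceil\ge2,\quad
 n=b(k-1),\quad
 T=2\Big\lceil\frac{L}{2k}\Big\rceil .
\end{equation}
These numbers satisfy
\begin{equation}
 mn\le M,\qquad T\le Am+2 .
 \label{sizes}
\end{equation}
Write $(i,l)$ for the $i$th site of layer $l$. We add frozen, uncoupled columns
so that $i$ runs from $0$ to $mk$. We also add layers that merely copy the
preceding layer, so that $l$ runs over the integers modulo $kT$. Neither
addition changes $Z$.

Call $(i,l)$ a wall site if $l\equiv\pm i\pmod{2k}$, and a corner if in
addition $k$ divides $i$. The walls cut the ring into the diamonds
\begin{equation}
 |i-rk|+|l-jk|\le k,\qquad 0\le r\le m,\quad 1\le j\le T,\quad r+j\ \text{odd},
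\end{equation}
of which those with $r=0$ or $r=m$ are halves. Since $i+l$ is even on the
walls, no bond joins two wall sites. Hence every bond belongs to exactly one
diamond. There are at most $mT$ corners, and we fix their states, denoted
collectively by $c$.

For $1\le r\le m$, the wall sites with $(r-1)k<i<rk$ and $jk<l<(j+1)k$ form a
diagonal segment of $k-1$ sites. We regard its $n$ spins as the content of
\emph{register} $r$ between steps $j$ and $j+1$. The four sides of the diamond
$(r,j)$ are registers $r$ and $r+1$ before and after step $j$. Summing its
weights over its interior therefore gives a matrix $G_{r,j}$ acting on these
two registers, or on one register for a half diamond. An ordinary transfer
matrix yields all entries of $G_{r,j}$ in $2^{O(n)}$ operations. Equation
(\ref{Z}) becomes
\begin{equation}
 Z=\sum_c\tr\,(U_T\cdots U_2U_1),\qquad
 U_j=\bigotimes_{r:\ r+j\ {\rm odd}}G_{r,j}.
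 \label{trace}
\end{equation}
A direct evaluation would follow each of the $2^{mn}$ basis vectors once around
the ring, at a cost of about $2^{mn}$ per vector. This is the origin of $4^M$.

Our tool for doing better is the operator $X$ that exchanges the contents of
two registers. Pair the $a$th spin of one register with the $a$th spin of the
other, and let $\Pi_a$ project this pair on its singlet
$(|{+-}\rangle-|{-+}\rangle)/\sqrt2$. The exchange of the pair is $1-2\Pi_a$,
so
\begin{equation}
 X=(-1)^S,\qquad S=\sum_{a=1}^n\Pi_a .
\end{equation}
The operator $S$ is diagonal in the product basis of singlets and triplets. Its
eigenvalue $s$ has multiplicity $\binom ns3^{n-s}$, which is $4^n$ times a
binomial probability with mean $n/4$.

List the integers $0,\dots,n$ as $s_0,s_1,\dots,s_n$, in order of increasing
distance from $n/4$. Newton interpolation of $(-1)^s$ at these nodes gives the
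exact identity
\begin{equation}
 X=\sum_{d=0}^nP_d,\qquad P_d=\alpha_d\prod_{p=0}^{d-1}(S-s_p).
 \label{newton}
\end{equation}
The divided difference $\alpha_d$ equals $\pm2^d/d!$, because the first $d+1$
nodes are consecutive integers. We call $d$ the degree of the piece $P_d$.

A piece of high degree has low rank. Suppose $P_d$ does not vanish on the
eigenvalue $s$. Then $s,s_0,\dots,s_{d-1}$ are $d+1$ distinct integers, all
within $|s-n/4|$ of $n/4$. Hence $|s-n/4|\ge d/2$. By Hoeffding's
inequality~\cite{Hoeffding}, the number of singlet--triplet basis vectors not
annihilated by $P_d$ is at most
\begin{equation}
 2\cdot4^n\exp(-d^2/2n).
 \label{rank}
\end{equation}

A piece of low degree, on the other hand, couples the two registers weakly. The
$\Pi_a$ are commuting projectors, so $P_d$ is a linear combination of products
of at most $d$ of them. Expand operators on the first register in tensor
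products of the four matrices $1,\sigma^x,\sigma^z,\sigma^x\sigma^z$. Only
products with at most $d$ factors different from $1$ can occur. Thus
\begin{equation}
 P_d=\sum_{\lambda=1}^{\Lambda_d}E_\lambda\otimes F_\lambda,\qquad
 \Lambda_d\le\sum_{p=0}^d\binom np3^p\le\theta^{-d}(1+3\theta)^n,
 \label{schmidt}
\end{equation}
where $E_\lambda$ acts on the first register and $F_\lambda$ on the second. The
last inequality holds because $\theta^{p-d}\ge1$ for $p\le d$. The basis
vectors in (\ref{rank}) and the matrices in (\ref{schmidt}) can all be listed
in $2^{O(n)}$ operations.

The product (\ref{trace}) contains no exchange operators, so we now insert
some. Let $R$ be the set of multiples of 4 in $[m/4,3m/4]$. It has $h=m/8+1$
elements. For $r\in R$, let $X_r$ exchange registers $r-1$ and $r+1$. Then
\begin{equation}
 G_{r,j}=X_r\,\widetilde G_{r,j}\,X_r ,
\end{equation}
where $\widetilde G_{r,j}$ is the same matrix, applied to registers $r$ and
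$r-1$ in place of $r$ and $r+1$. The triples $\{r-1,r,r+1\}$ with $r\in R$ are
disjoint, and the matrices $G_{r,j}$ with $r\in R$ occur only for odd $j$. For
those $j$,
\begin{equation}
 U_j=\Big(\prod_{r\in R}X_r\Big)\Big(\prod_{r\in R}\widetilde G_{r,j}\Big)
     \Big(\prod_{r\in R}X_r\Big)
     \Big(\prod_{r\notin R,\ r\ {\rm even}}G_{r,j}\Big).
 \label{insert}
\end{equation}
The whole product now contains $T$ rows of exchanges, each made of $h$
exchanges on disjoint pairs of registers. For $r\in R$, the $T$ copies of $X_r$
are the \emph{only} factors that connect registers $1,\dots,r$ with registers
$r+1,\dots,m$.

Expand every exchange by (\ref{newton}). A term of the expansion is specified
by an array of degrees $d_{t,r}$, with $1\le t\le T$ and $r\in R$. It is the
trace of a product of $O(mT)$ matrices, each acting on at most two registers.
On a system of $g$ registers, one such matrix can be applied to a vector in
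$O(2^{(g+2)n})$ operations. The trace on $g$ registers can therefore be
computed directly in
\begin{equation}
 O(mT\,2^{(2g+2)n})\ \text{operations}.
 \label{direct}
\end{equation}
We evaluate each term in one of two ways, according to the average $\bar d$ of
its array.

Suppose first that $\bar d\ge\theta n$. Then some row $t$ has average degree at
least $\theta n$, and by convexity $\sum_r d_{t,r}^2\ge h\theta^2n^2$. The
operator $B=\prod_{r\in R}P_{d_{t,r}}$ of this row is diagonal in a known
orthonormal product basis: singlets and triplets on the exchanged registers,
and spin states on the others. By (\ref{rank}), the number of basis vectors $v$
with eigenvalue $B_v\ne0$ is at most
\begin{equation}
 2^{mn}\prod_{r\in R}2e^{-d_{t,r}^2/2n}
 \le2^{mn+h}e^{-mn\theta^2/16}
 \le2^{(1-\theta^2/12)mn+h}.
\end{equation}
Here we used $h\ge m/8$ and $(\log_2e)/16>1/12$. By cyclicity of the trace, the
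term equals $\sum_vB_v\langle v|V|v\rangle$, where $V$ is the product of the
remaining factors, taken once around the ring. We follow only the vectors with
$B_v\neq0$, which can be listed pair of registers by pair of registers. The
cost is
\begin{equation}
 mT\,2^{(2-\theta^2/12)mn+h+O(n)} .
 \label{caseone}
\end{equation}

Suppose instead that $\bar d<\theta n$. Then some $r\in R$ has
$\sum_td_{t,r}<\theta nT$. Substitute (\ref{schmidt}) for the $T$ pieces that
belong to this $r$. The number of choices of the labels
$\lambda_1,\dots,\lambda_T$ is at most
\begin{equation}
 \theta^{-\theta nT}(1+3\theta)^{nT}
 \le(21/\theta)^{\theta nT}\le2^{0.49\,mn+n}.
\end{equation}
The first inequality uses $e^3<21$, and the second uses (\ref{theta}) and
(\ref{sizes}). Once the labels are chosen, nothing connects the first $r$
registers with the other $m-r$. The trace is then the product of two traces,
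each on at most $3m/4$ registers. Computing them by (\ref{direct}) for every
choice of labels costs
\begin{equation}
 mT\,2^{(0.49+1.5)mn+O(n)} .
\end{equation}
Since $1.99<2-\theta^2/12$, this is within the bound (\ref{caseone}).

It remains to count the terms. There are at most $2^{bmT}$ choices of corner
states and $(n+1)^{hT}$ arrays of degrees. We have $m=O(W^{1/3})$,
$T=O(AW^{1/3})$ and $n=O(bW^{2/3})$. Hence the number of terms, the factor
$mT\,2^{h+O(n)}$, and the cost of preparing all the small matrices are each
$2^{O(AbW^{2/3}\log W)}$. Together with $mn\le M$, this proves (\ref{ring}) for
the computation of $Z$.

An open square is a ring in disguise. This is the geometry of the corner
transfer matrices~\cite{Baxter}. Adding a frozen row and column if $L$ is even,
we take the square to be $\{-\rho,\dots,\rho\}^2$ with $\rho\le L/2$. Fix the
state of the central site, which costs a factor $2^b$ and turns its four bonds
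into single-site factors. The sites at distance $r$ from the center in the
maximum norm form a closed loop. This loop will be column $r$ of a ring of
width $W=\rho$.

The ring has four sectors of $2\rho$ layers each. In the first sector the
layers are labeled by $y=-\rho,\dots,\rho-1$, and position $r$ of layer $y$
stands for the lattice site
\begin{equation}
 \big(r,\ \max\{-r,\min\{y,r\}\}\big).
\end{equation}
The link in column $r$ from layer $y$ to the next carries the weight of the
lattice bond from $(r,y)$ to $(r,y+1)$ if $-r\le y<r$. Otherwise it forces the
two states to be equal. The link between columns $r$ and $r+1$ in layer $y$
carries the weight of the bond from $(r,y)$ to $(r+1,y)$ if $|y|\le r$, and
weight 1 otherwise. The other three sectors are obtained by successive
rotations through $90^\circ$. Each sector ends on the diagonal on which the
next begins.

Configurations of the square with the given central state correspond one to one
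to configurations of the ring that obey the copy constraints. Every lattice
bond is used exactly once, so the weights agree. The ring has $A=8$ and
$M=b\rho\le bL/2$. We may take $\theta=1/200$, since
$(8/200)\log_24200<0.482$. Then $\theta^2/12=1/480000=2\delta_0$, and
(\ref{ring}) gives (\ref{square}).

The heat-bath update now follows. Number the $N$ spins of the cluster in any
order, and let $Z(\sigma_1,\dots,\sigma_u)$ be the partition function with the
first $u$ of them frozen. Freezing only sets some weights to zero, so the
algorithm above computes this quantity at the same cost. Using one uniform
random number per spin, we draw $\sigma_u$ with probability
$Z(\sigma_1,\dots,\sigma_u)/Z(\sigma_1,\dots,\sigma_{u-1})$. The probability of
the final configuration is
\begin{equation}
 \prod_{u=1}^N\frac{Z(\sigma_1,\dots,\sigma_u)}{Z(\sigma_1,\dots,\sigma_{u-1})}
 =\frac{e^{-\beta{\cal H}}}{Z}.
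\end{equation}
The update therefore has exactly the law of the CHB update of
Ref.~\cite{MSKS}. The negative coefficients of (\ref{newton}) appear only
inside exact sums, so there is no sign problem and no rejection step. The
$O(N)$ evaluations are absorbed in the error terms of (\ref{square}) and
(\ref{ring}). This completes the proof of both results.

Several other geometries are covered. A cluster of any shape inside the square
is obtained by freezing the remaining spins. A cubic-lattice film of
$L\times L\times b$ spins is a square whose sites hold $b$ spins. A column of
cross section $W\times b$, periodic along its length, is a ring. An
$L\times L$ torus with even $L$ is also a ring: merging spins $i$ and $L+1-i$
of each row gives $b=2$, $W=L/2$ and $A=2$. There $\theta=1/40$ satisfies
(\ref{theta}), and the cost falls from $4^L$ to
$O(2^{(2-5\times10^{-5})L})$. For general rings, (\ref{ring}) improves on both
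directions of transfer when $L\ge2W$, since transfer across the ring costs
$2^{bL}$.

The ANNNI model~\cite{Selke}, which motivated the CHB method, is neither planar
nor unfrustrated. It has $N_y$ chains of $N_x$ spins, with a coupling $J_0$
along each chain and competing couplings $J_1$ and $J_2$ between first- and
second-neighbor chains. Group the chains in consecutive pairs, and let a site
consist of the two spins of a pair at the same position along the chains. Every
bond then lies within a site or joins nearest-neighbor sites. We obtain a grid
of $N_x\times N_y/2$ sites with $b=2$.

For an open lattice, the transfer matrix costs $2^{N_y}$ along the chains and
$2^{2N_x}$ across them. The two are equal when $N_y=2N_x$, which is the shape
of the $64\times128$ lattice of Ref.~\cite{MSKS}. For this shape,
(\ref{square}) updates the entire lattice as a single cluster in
\begin{equation}
 O\big(2^{(1-10^{-6})N_y}\big)\ \text{operations}
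\end{equation}
as $N_y\to\infty$, for all $J_0$, $J_1$, $J_2$, fields and temperatures. If the
chains are periodic and $N_x/N_y$ is bounded, (\ref{ring}) replaces $4^{N_y}$
by $c^{N_y}$ with $c<4$.

In summary, the transfer matrix is not the optimal exact method for square or
ring-shaped clusters, even with arbitrary couplings and fields. The result has
three limits. First, the constants are small and have not been optimized, so
the algorithm gives no gain at sizes that can be simulated today. Second, bonds
between diagonally adjacent sites are not covered, because they can cross the
walls. Third, we have no improvement for open ladders much longer than they are
wide, such as the $8\times64$ clusters of Ref.~\cite{MSKS}. For unrestricted
lengths there is evidence of a barrier~\cite{Barrier}. Open ladders of a fixed
aspect ratio larger than one remain an open problem.

\begin{thebibliography}{99}
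\bibitem{Credit} See Lemmas 7, 8 and 15 and Remark 9 of Ref.~\cite{Gaspers}.
They split an exchange into pieces whose ranks across two cuts cannot both be
large. Equations (\ref{newton})--(\ref{schmidt}) are a decomposition of the
same kind, in which one rank can be made very small at the price of only a
slight saving in the other. Our proof does not depend on any theorem of
Refs.~\cite{ETH,Gaspers}.
\bibitem{Bits} The computation of $Z$ only adds and multiplies weights and
rational constants, provided the singlet and triplet vectors are left
unnormalized and paired with their dual basis. For rational weights, all
intermediate numbers have a length polynomial in the input size, so the bounds
hold for bit operations up to a polynomial factor. For bounded integer
couplings and fields, take $e^{\beta}=2^{N+1}$. The digits of $Z$ in this base
are then the numbers of states at each energy, so the ground-state energy and
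its degeneracy are obtained at the same cost.
\end{thebibliography}

\end{document}
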